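\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=79pt]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\bz}{\bar\zeta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title[Conformal Curvatures of Open Riemann Surfaces]{Conformal Curvatures of Open Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
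We give a necessary and sufficient condition for a smooth nonpositive function on an open Riemann surface to be the Gaussian curvature of a conformal metric. The condition is the finiteness of a supremum of entropies over Jensen densities, and this supremum computes the largest such metric. Neither the surface nor the growth of the function is restricted; we only require the components of the zero set to be compact. For a function that changes sign, the same condition on each component of the negative set remains necessary and sufficient, provided that zero is a regular value and the nonpositive set satisfies Arakelian's condition. We deduce explicit integral tests in the disk and in the plane.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be an open Riemann surface, that is, a connected noncompact one. Fix a holomorphic function $z$ on $X$ without critical points \cite{GN}, and take $\Delta$, $\nabla$ and the area measure $dA$ from the flat metric $|dz|^2$. The conformal metric $e^{2u}|dz|^2$ has Gaussian curvature $K$ exactly when
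\begin{equation}\label{eq:main}
\Delta u+Ke^{2u}=0.
\end{equation}
We call $K\in C^\infty(X)$ a \emph{conformal curvature} if \eqref{eq:main} has a solution on $X$. The Berger--Nirenberg problem asks for a description of these functions (see \cite{KrausRoth}).

In the plane, Ahlfors \cite{Ahlfors} excluded $K\equiv-1$. Sattinger \cite{Sattinger} and Ni \cite{Ni} excluded nonpositive functions with $K\leq-c|z|^{-2}$ near infinity. Ni found solutions when $K\leq0$ decays like a higher power, and Cheng and Ni \cite{ChengNi} studied the structure of the solution set. The later sufficient conditions, including Cheng and Lin's integral condition, are reviewed in \cite{CYZ}. For surfaces of finite type, see \cite{HT,KY}. Kraus and Roth \cite{KrausRoth} point out that the necessary conditions and the sufficient conditions of Kalka and Yang do not complement each other. Kraus \cite{Kraus} obtained an exact criterion in the disk for $K=-|h|^2$ with $h$ holomorphic. Existence results for functions that are positive somewhere assume, for example, decay \cite{McOwen} or radial symmetry \cite{Wu}.

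Our starting point is the work of Hou and Yang \cite{HY} on uniqueness sequences in the Fock space, which follows \cite{HM}. They test subharmonic functions against Jensen densities and subtract a relative entropy. The resulting bound is exact because the Gibbs density of a local extremal function is itself a Jensen density \cite[Proposition~1.8]{HY}. We carry this mechanism over to \eqref{eq:main}. Here the reference measure of the entropy contains the Jensen potential of the test, and the extremal test comes from the Green function of the linearized equation.

Theorem~\ref{thm:neg} solves the problem for $K\leq0$ on every open Riemann surface, when the components of the zero set are compact. It also decides when a complete metric exists. Theorem~\ref{thm:mixed} treats functions that change sign, possibly outside every compact set. Under two geometric hypotheses, the entropy condition on the negative set is the only obstruction. The proof keeps a solution on the negative set and moves the error to infinity through the positive set.

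Section~\ref{sec:explicit} derives explicit tests. It also shows that the criterion fails to be sufficient when the positive set has a relatively compact component. We do not solve that case, nor do we treat degenerate zero sets beyond those allowed in Theorem~\ref{thm:neg}.

\section{A variational criterion for nonpositive curvature}\label{sec:neg}
\subsection{Notation and statement of the theorem}
Throughout the paper $k=-K$. In this section $k\geq0$. A \emph{subsolution} is a continuous function with $\Delta u\geq ke^{2u}$ in the sense of distributions. The maximum of two subsolutions is a subsolution. On a relatively compact Lipschitz domain, the comparison principle holds and the Dirichlet problem with continuous data is solvable. For these and the other standard elliptic facts used below, see \cite{GT}. Ahlfors' lemma \cite{Ahlfors} states that a solution of \eqref{eq:main} satisfies
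\begin{equation}\label{eq:ahlfors}
e^{2u(a)}\leq\frac4{cr^2}\qquad\text{if }k\geq c>0\text{ on the coordinate disk }D(a,r).
\end{equation}

Fix $x\in X$. A \emph{Jensen density} at $x$ is a function $\rho\geq0$ in $L^2(X)$ such that
\[
\Delta V_\rho=\rho\dd A-\delta_x
\]
for some integrable function $V_\rho\geq0$ with compact support. This function is unique and is called the Jensen potential of $\rho$. Write $\J_x$ for the class of Jensen densities at $x$. Every $\rho\in\J_x$ is a compactly supported probability density, and
\begin{equation}\label{eq:jensen}
\int u\rho\dd A-u(x)=\int V_\rho\,\Delta u\dd A,\qquad u\in C^\infty(X).
\end{equation}
Define
\begin{equation}\label{eq:E}
\cS(\rho)=\int\rho\log\frac{2e\,kV_\rho}{\rho}\dd A,\qquad
\E_x(K)=\sup_{\rho\in\J_x}\cS(\rho).
\end{equation}
The integrand is zero where $\rho=0$, and it is at most $2kV_\rho$. Hence $\cS(\rho)\in[-\infty,\infty)$. Up to an additive constant, $-\cS(\rho)$ is the entropy of $\rho\dd A$ relative to $|K|V_\rho\dd A$.

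\begin{theorem}[General criterion]\label{thm:neg}
Let $K\leq0$ be smooth on $X$, and suppose that every component of $\{K=0\}$ is compact. For any $x\in X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is a conformal curvature;
\item[(ii)] equation \eqref{eq:main} has a subsolution;
\item[(iii)] $\E_x(K)<\infty$.
\end{enumerate}
In that case $U(x)=-\frac12\E_x(K)$, $x\in X$, is a solution, and it majorizes every subsolution. Consequently, $K$ is the curvature of a complete conformal metric if and only if $\E_x(K)$ is finite and the metric $e^{-\E_x(K)}|dz|^2$ is complete.
\end{theorem}

\subsection{Jensen potentials and entropy}
For $\rho,W\geq0$ we have
\begin{equation}\label{eq:legendre}
j(\rho,W):=\rho\log\frac{eW}\rho=\inf_{s\in\R}\,(We^s-s\rho).
\end{equation}
As an infimum of linear functions, $j$ is superadditive, for integrals as well as for sums.

\begin{lemma}\label{lem:easy}
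If $u$ solves \eqref{eq:main}, then $\E_x(K)\leq-2u(x)$.
\end{lemma}
\begin{proof}
Take $W=2kV_\rho$ and $s=2u$ in \eqref{eq:legendre}. By \eqref{eq:jensen},
\[
\cS(\rho)\leq\int(2kV_\rho e^{2u}-2u\rho)\dd A
=2\int(V_\rho\Delta u-u\rho)\dd A=-2u(x).\qedhere
\]
\end{proof}

\subsection{The local extremal problem}
Let $D\Subset X$ be a smoothly bounded domain with $k>0$ on $\partial D$. Let $u_m$ be the solution in $D$ with constant boundary value $m$. These functions increase with $m$. By \eqref{eq:ahlfors} they are locally uniformly bounded above in an interior collar of $\partial D$, and hence in $D$ by the maximum principle. Thus $U_D=\lim_{m\to\infty}u_m$ is a solution in $D$. It majorizes every subsolution defined near $\overline D$.

\begin{lemma}\label{lem:local}
For $x\in D$ we have $-2U_D(x)\leq\E_x(K)$.
\end{lemma}
\begin{proof}
Let $V$ be the Dirichlet Green function of $-\Delta+2ke^{2u_m}$ in $D$ with pole $x$, extended by zero. Then $V\geq0$ and
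\[
\Delta V=\rho_0\dd A+\omega-\delta_x,\qquad\rho_0=2ke^{2u_m}V,
\]
where $\omega$ is a positive measure on $\partial D$. Denote its mass by $|\omega|$. Testing against a smooth extension of $u_m$ gives
\[
\int u_m\rho_0\dd A+m|\omega|-u_m(x)=\int Vke^{2u_m}\dd A=\frac12\int\rho_0\dd A.
\]
Therefore
\begin{equation}\label{eq:equality}
\int j(\rho_0,2kV)\dd A=\int\rho_0(1-2u_m)\dd A=2m|\omega|-2u_m(x).
\end{equation}

It remains to replace $\omega$ by a density. Choose $r>0$ such that the coordinate disks $D(y,r)$, $y\in\partial D$, exist and $k$ has a positive lower bound on their union. Let $\eta_y=(\pi r^2)^{-1}\ind_{D(y,r)}$. This is a Jensen density at $y$. At distance $s<r$ from $y$ its potential is
\[
W_y=\frac1{2\pi}\Bigl(\log\frac rs-\frac12+\frac{s^2}{2r^2}\Bigr).
\]
Since $\log W_y$ is integrable on the disk, $\int j(\eta_y,2kW_y)\dd A\geq-C_D$, with $C_D$ independent of $y$ and $m$. The function $\rho=\rho_0+\int\eta_y\dd\omega(y)$ belongs to $\J_x$, and $V_\rho=V+\int W_y\dd\omega(y)$. Superadditivity and \eqref{eq:equality} give
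\[
\cS(\rho)\geq(2m-C_D)|\omega|-2u_m(x).
\]
For $m\geq C_D/2$ it follows that $\E_x(K)\geq-2u_m(x)\geq-2U_D(x)$.
\end{proof}

\subsection{Proof of the general criterion}
\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Each component of $\{K=0\}$, being compact, lies in a compact relatively open subset of $\{K=0\}$. Hence $X$ has an exhaustion by smoothly bounded domains $D_j\Subset D_{j+1}$ with $k>0$ on $\partial D_j$. The solutions $U_j=U_{D_j}$ decrease. For $j>i$, the function $w=U_i-U_j\geq0$ satisfies $\Delta w=cw$ in $D_i$, where $0\leq c\leq2ke^{2U_i}$. By Harnack's inequality, either $U_j\to-\infty$ everywhere, or $U_j$ converges locally uniformly to a solution $U$.

Condition (ii) excludes the first alternative, because the $U_j$ majorize every subsolution. Condition (iii) excludes it by Lemma~\ref{lem:local}. Conversely, (i) implies (ii) trivially, and (iii) by Lemma~\ref{lem:easy}. In the second alternative the two lemmas give $-2U(x)\leq\E_x(K)\leq-2U(x)$ for every $x$. Finally, a metric that majorizes a complete metric is complete.
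\end{proof}

Prescribed branch points enter the functional just as prescribed zeros do in \cite{HY}.

\begin{corollary}[Branch points]
Let $K<0$, let $(a_j)$ be a locally finite sequence of distinct points of $X\setminus\{x\}$, and let $m_j\geq1$ be integers. There is a conformal metric of curvature $K$ whose only singularities are cone points of angle $2\pi(m_j+1)$ at the $a_j$ if and only if
\[
\sup_{\rho\in\J_x}\Bigl\{4\pi\sum_jm_jV_\rho(a_j)+\cS(\rho)\Bigr\}<\infty.
\]
\end{corollary}
\begin{proof}
Let $f$ be holomorphic on $X$ with divisor $\sum m_ja_j$ and $f(x)=1$. The metrics in question are $|f|^2e^{2u}|dz|^2$, where $u$ solves \eqref{eq:main} for $K|f|^2$. Apply Theorem~\ref{thm:neg} to this function and use $\int\rho\log|f|^2\dd A=4\pi\sum m_jV_\rho(a_j)$.
\end{proof}

\section{Curvature functions that change sign}\label{sec:mixed}
\subsection{Notation and statement of the theorem}
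For $K\in C^\infty(X)$ put
\[
\Omega=\{K<0\},\qquad P=\{K>0\},\qquad F=\{K\leq0\},\qquad\cN(u)=\Delta u+Ke^{2u}.
\]
We call $\cN(u)$ the \emph{error} of $u$. We use the condition on $F$ that occurs in Arakelian's approximation theorem (see \cite{RR}):
\begin{enumerate}
\item[(A)] No component of $P$ is relatively compact. For every compact $L\subset X$, the union of the relatively compact components of $P\setminus L$ is relatively compact.
\end{enumerate}
Each component of $\Omega$ is an open Riemann surface. For $x\in\Omega$, we form $\E_x(K)$ on the component that contains $x$. Thus the Jensen potentials are compactly supported in that component.

\begin{theorem}[Sign-changing curvature]\label{thm:mixed}
Suppose that zero is a regular value of $K$ and that \textup{(A)} holds. Then $K$ is a conformal curvature on $X$ if and only if $\E_x(K)<\infty$ for one point $x$ in each component of $\Omega$.
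\end{theorem}

Necessity follows from Lemma~\ref{lem:easy}. For sufficiency we may assume that $P\neq\varnothing$. The hypotheses of the theorem are in force for the rest of this section. In particular, $F=\overline\Omega$ has smooth boundary. Proposition~\ref{prop:boundary} supplies a solution on $F$. Lemma~\ref{lem:small} and Proposition~\ref{prop:move} then remove the error of an extension from larger and larger compact sets.

\subsection{Solutions up to the zero set}
Assume that the entropy condition holds, and let $U$ be the maximal solution on $\Omega$ given by Theorem~\ref{thm:neg}. Near $\partial\Omega$ put
\[
U_0=\log|\nabla k|-\tfrac32\log k.
\]

\begin{lemma}\label{lem:asymp}
There is a neighborhood of $\partial\Omega$ in whose intersection with $\Omega$ we have $|U-U_0|\leq3$.
\end{lemma}
\begin{proof}
The difference $U-U_0$ is independent of the conformal coordinate. Near a boundary point, map $\Omega$ conformally onto a part of the upper half-plane, sending the point to $0$. The map is smooth up to the boundary. Write the new coordinate as $x+iy$. After a dilation we have $k/y\to1$ at $0$, so that $U_0+\frac32\log y\to0$ there. Work in a neighborhood of $0$ where $y/2\leq k\leq2y$. By \eqref{eq:ahlfors} on disks of radius $y/2$,
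\begin{equation}\label{eq:upper}
U\leq\log8-\tfrac32\log y.
\end{equation}
The function $g=\log8-\frac32\log y-U$ is nonnegative and satisfies $|\Delta g|\leq Cy^{-2}$. Harnack's inequality, applied on a chain of disks along a vertical segment, gives $g\leq C'y^{-n}$ for $|x|\leq r$ and $0<y\leq r$. Here $r$ is small and $n\geq2$ is an integer.

Let $T$ be the triangle with base $[-r,r]$ and base angles $\pi/(2n)$. Let $(r_\pm,\theta_\pm)$ be polar coordinates at the vertices $\pm r$, with angles measured from the base. The harmonic function
\[
h=r_+^{-n}\sin n\theta_++r_-^{-n}\sin n\theta_-
\]
is positive in $T$ and vanishes on the open base. On the other two sides, $h\geq cy^{-n}$. For $M>0$ put $s=-\frac32\log y-1-Mh$. This is a subsolution in $T$, since
\[
ke^{2s}\leq2e^{-2}y^{-2}\leq\tfrac32y^{-2}=\Delta s.
\]
If $M$ is large, then $s<U$ on the two slanted sides. The function equal to $\max(U,s)$ in $T$ and to $U$ elsewhere is then a subsolution on $\Omega$. Maximality gives $U\geq s$ in $T$. Hence $U\geq-\frac32\log y-2$ near $0$. Together with \eqref{eq:upper}, this proves the lemma.
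\end{proof}

\begin{proposition}\label{prop:boundary}
If the entropy condition holds, there is $u_0\in C^\infty(X)$ with $\cN(u_0)=0$ on $F$.
\end{proposition}
\begin{proof}
We first construct a subsolution that is finite on $\partial\Omega$. Let $\delta$ be a smooth positive function on $X$, and put $t=k/\delta$. By summing a partition of unity with small coefficients, we can make $\delta$ and its first two derivatives smaller than any given positive continuous function. In particular, we may assume that $\nabla k\neq0$ on $\{0\leq t\leq2\}$ and that Lemma~\ref{lem:asymp} applies there. On this set define
\[
\underline u=\log|\nabla k|-\tfrac32\log\delta+p(t)-17,\qquad p(t)=t^2-13t+16.
\]
We have
\[
\delta\nabla t=\nabla k-t\nabla\delta,\qquad
\delta^2\Delta t=\delta\Delta k-t\delta\Delta\delta-2\nabla\delta\cdot(\nabla k-t\nabla\delta),
\]
and $\delta^2\Delta\log\delta=\delta\Delta\delta-|\nabla\delta|^2$. Since $p''=2$, a sufficiently small choice of $\delta$ gives $\delta^2\Delta\underline u\geq|\nabla k|^2$. On the other hand, $p\leq16$ on $[0,2]$, so
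\[
\delta^2ke^{2\underline u}=t|\nabla k|^2e^{2p(t)-34}\leq|\nabla k|^2.
\]
Thus $\underline u$ is a subsolution. Because $p(1)=4$ and $p(2)=-6$, Lemma~\ref{lem:asymp} shows that $\underline u>U-17$ where $t=1$, and $\underline u<U-17$ where $t=2$. Let $s$ equal $\underline u$ for $t\leq1$, $\max(\underline u,U-17)$ for $1\leq t\leq2$, and $U-17$ for $t\geq2$. This is a subsolution, continuous on $F$ and smooth near $\partial\Omega$.

Exhaust $X$ by smoothly bounded domains $M_j$ whose boundaries are transversal to $\partial\Omega$. Let $w_j$ be the solution in $\Omega\cap M_j$ with boundary values $s$. Then $s\leq w_j\leq w_{j+1}$. By \eqref{eq:ahlfors}, the sequence converges in $\Omega$ to a solution $w$. In a small half-disk at a boundary point, $w_j$ is subharmonic and continuous up to the boundary for large $j$. It equals $s$ on the diameter and obeys the bound \eqref{eq:upper} on the arc. These data are integrable for harmonic measure, so $w$ lies between $s$ and their Poisson integral. Hence $w$ takes the boundary values $s$ continuously. By Schauder theory it is smooth on $F$. Let $u_0$ be any smooth extension.
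\end{proof}

\subsection{Small errors}
The next lemma corrects a small error on the noncompact set $F\cup L$.

\begin{lemma}\label{lem:small}
Let $L\subset X$ be compact. There is a smoothly bounded open set $O\supset\Omega\cup L$ with the following property. Given $u\in C^\infty(X)$ and a compact set $L'$, there are $\eta\in C_c^\infty(P\setminus L)$ and a continuous map $\Phi$, defined for uniformly small $g\in C(X)$ supported in $L'$ and taking values in $C_b(\overline O)$, such that $\|\Phi(g)\|_\infty\leq C\|g\|_\infty$ and $\phi=\Phi(g)$ satisfies
\begin{equation}\label{eq:response}
\cN(u+\phi)+\eta\phi=\cN(u)+g\ \text{ in }O,\qquad\phi=0\ \text{ on }\partial O.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\beta\in C_c^\infty(X)$ with $\beta\geq0$ and $\beta\geq1$ on $L$. Let $\tau>\max(0,\max_LK)$ be a regular value of $K/\beta$ on $\{\beta>0\}$, and put $O=\{K<\tau\beta\}$. This set has smooth boundary, and $O\cap P$ is relatively compact. By (A), $O\neq X$. Only finitely many components of $O$ meet $P$. Each such component $O'$ meets $P\setminus L$. Otherwise $O'\cap P$ would be open and closed in $P$ and contained in $L$, contrary to (A). Choose $\eta_0\in C_c^\infty(O\cap P\setminus L)$, nonnegative and not identically zero in any of these components.

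On $\overline O$ write $2Ke^{2u}=c_+-c_-$, where $c_\pm$ are the positive and negative parts. The function $c_+$ has compact support. Let $\cG$ be the minimal Dirichlet Green operator of $-\Delta+c_-$ on $O$. Its kernel is symmetric, and $\cG c_-\leq1$ by the maximum principle. For bounded functions supported in a fixed compact set, the supremum of the image under $\cG$ is attained on that set. Local elliptic estimates therefore show that
\[
T_\lambda\phi=\cG\bigl((c_++\lambda\eta_0)\phi\bigr),\qquad\lambda\in\C,
\]
is a compact operator on $C_b(\overline O)$.

Suppose that $\phi=T_i\phi$, and put $\psi=(c_++i\eta_0)\phi$. The number
\[
\int\overline\psi\,\cG\psi\dd A=\int(c_+-i\eta_0)|\phi|^2\dd A
\]
is real, so $\phi=0$ where $\eta_0>0$. By unique continuation, $\phi=0$ in the components that meet $P$. In the other components $\psi=0$, so $\phi=0$ there too. Hence $I-T_i$ is invertible. By the analytic Fredholm theorem, $I-T_\lambda$ is invertible for some real $\lambda$. Put $\eta=\lambda\eta_0$. Then \eqref{eq:response} follows from
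\[
(I-T_\lambda)\phi=\cG\bigl(Ke^{2u}(e^{2\phi}-1-2\phi)\bigr)-\cG g.
\]
The function $\cG(|K|e^{2u})$ is bounded. Thus the first term on the right is a $C^1$ map of $\phi\in C_b(\overline O)$ whose value and derivative vanish at zero. The implicit function theorem gives $\Phi$.
\end{proof}

If $g$ is smooth, then $\Phi(g)$ is smooth on $\overline O$. We extend it smoothly to $X$ and obtain
\begin{equation}\label{eq:response2}
\cN(u+\Phi(g))=\cN(u)+g\quad\text{on }F\cup L.
\end{equation}
By interior Schauder estimates, $\Phi$ is bounded and continuous from a small ball of $C^{1,1/2}$ into $C^3(\Gamma)$, for every compact $\Gamma\subset O$.

\subsection{A weighted estimate in the plane}
Fix $0<r_0<r_1<1<R$, the disk $D=\{|\zeta|<R\}$, and a compact set $\Gamma\subset\{r_0\leq|\zeta|<R\}$. Let $f$ be a smooth real function supported in $\Gamma\cap\{|\zeta|\geq1\}$. Let $b$ range over a bounded subset of $C^3(\overline D)$ consisting of real functions equal to $-\log(1+|\zeta|^2)$ outside $\Gamma$. Put $a=e^{2b}$. For $0\leq t\leq1$ we consider
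\begin{equation}\label{eq:planar}
v_{\zeta\bz}+a(e^{2v}-1)=tf.
\end{equation}
We seek a solution that is small for $|\zeta|\leq r_1$. No boundary condition is imposed. Instead we normalize
\[
q=v_{\zeta\zeta}-2b_\zeta v_\zeta-v_\zeta^2,
\]
which is a component of the Schwarzian tensor of Osgood and Stowe \cite{OS}. Differentiating \eqref{eq:planar} and using $a_\zeta=2ab_\zeta$, we find
\begin{equation}\label{eq:Psi}
q_{\bz}=\Psi:=tf_\zeta-2tb_\zeta f-2\sigma v_\zeta,\qquad\sigma=b_{\zeta\bz}+a+tf.
\end{equation}
The function $\sigma$ is supported in $\Gamma$ and is uniformly bounded in $C^1$.

For $N\geq1$, let $\|\cdot\|_N$ be the norm of $L^2(\C,e^{-N|\zeta|^2}dA)$. Let $Q_N\Psi$ be the solution of $q_{\bz}=\Psi$ of least norm. We use H\"ormander's argument \cite{Hormander}. For $\varphi\in C_c^\infty(\C)$, the formal adjoint $\bar\partial^*\varphi=-\varphi_\zeta+N\bz\varphi$ satisfies
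\[
\|\bar\partial^*\varphi\|_N^2=\|\varphi_{\bz}\|_N^2+N\|\varphi\|_N^2.
\]
Also $\langle h_\zeta,\varphi\rangle=-\langle h,\varphi_{\bz}\rangle+N\langle\bz h,\varphi\rangle$ for $h\in C^1_c(D)$. By duality, for $h$ supported in $D$,
\begin{equation}\label{eq:hormander}
\|Q_Nh\|_N\leq N^{-1/2}\|h\|_N,\qquad
\|Q_Nh_\zeta\|_N\leq(1+R\sqrt N)\|h\|_N.
\end{equation}
For fixed $N$ and data supported in $\Gamma$, interior regularity shows that $Q_N$ maps $L^4$ into $C(\overline D)$ and $C^1$ into $C^{1,1/2}(\overline D)$.

Let $\mathcal C$ be the Cauchy integral over $\partial D$, which is bounded on $C^{1,1/2}(\overline D)$. For real $v\in C^3(\overline D)$, define $\Psi$ by \eqref{eq:Psi}. Let $T(b,t,v)$ be the real function $w$ determined by
\begin{gather*}
w_{\zeta\bz}=tf-a(e^{2v}-1),\qquad w(0)=w_\zeta(0)=0,\\
\mathcal C\bigl(w_{\zeta\zeta}-2b_\zeta v_\zeta-v_\zeta^2-Q_N\Psi\bigr)=0.
\end{gather*}
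To obtain $w$, solve the Dirichlet problem and add a harmonic function. The last condition determines the second $\zeta$-derivative of that function. Thus $T$ takes bounded sets to bounded sets of $C^{3,1/2}(\overline D)$. It is a compact continuous map into $C^3(\overline D)$, of class $C^1$ in $v$.

\begin{lemma}\label{lem:planar}
For all sufficiently large $N$, the following hold uniformly in $b$ and $t$.
\begin{enumerate}
\item[(a)] The fixed points of $T(b,t,\cdot)$ solve \eqref{eq:planar} and are bounded in $C^3(\overline D)$ by a constant depending on $N$.
\item[(b)] Their $C^3$ norms on $\{|\zeta|\leq r_1\}$ tend to zero as $N\to\infty$.
\item[(c)] For $t=0$, the only fixed point is $v=0$, and its index is $\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A fixed point $v$ solves \eqref{eq:planar}. By \eqref{eq:Psi}, $q-Q_N\Psi$ is holomorphic in $D$. Its Cauchy integral vanishes, so $q=Q_N\Psi$ in $D$. We use this formula to extend $q$ to $\C$.

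Define $d\geq0$ by
\[
2\cosh d=W:=e^v+e^{-v}+a^{-1}e^{-v}|v_\zeta|^2.
\]
Direct computation, using \eqref{eq:planar} in the first identity, gives
\[
W_\zeta=a^{-1}e^{-v}(q\,v_{\bz}+tf\,v_\zeta),\qquad
W^2-4=(W-2e^{-v})^2+4a^{-1}e^{-2v}|v_\zeta|^2.
\]
The second identity shows that $a^{-1/2}e^{-v}|v_\zeta|\leq\sinh d$. Hence $d$ is Lipschitz, $d(0)=0$, and
\begin{equation}\label{eq:d}
|\nabla d|\leq a^{-1/2}(|q|+t|f|),\qquad|v|\leq d,\qquad|v_\zeta|\leq a^{1/2}e^{2d}.
\end{equation}
In particular, we have the linear estimate
\begin{equation}\label{eq:ray}
|v(re^{i\theta})|\leq C\int_0^r(|q|+t|f|)(se^{i\theta})\dd s.
\end{equation}

Split this integral at $r_0/2$. Since $q$ is holomorphic for $|\zeta|<r_0$, the mean value inequality on disks of radius $r_0/4$ gives
\[
\sup_{|\zeta|\leq r_0/2}|q|\leq Ce^{9Nr_0^2/32}\|q\|_N.
\]
On $\Gamma$ this factor is outweighed by $e^{-N|\zeta|^2/2}\leq e^{-Nr_0^2/2}$. For $r_0/2\leq s\leq r$ we have
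\[
e^{-Nr^2/2}\leq e^{-Ns^2/2}e^{-Nr_0(r-s)/2}.
\]
Young's convolution inequality on each ray now yields
\begin{equation}\label{eq:hardy}
\|v\ind_\Gamma\|_N\leq CN^{-1}\bigl(\|q\|_N+t\|f\|_N\bigr).
\end{equation}
Write $\Psi=(tf-2\sigma v)_\zeta+2\sigma_\zeta v-2tb_\zeta f$. By \eqref{eq:hormander},
\begin{equation}\label{eq:qv}
\|q\|_N\leq C\sqrt N\bigl(\|v\ind_\Gamma\|_N+t\|f\|_N\bigr).
\end{equation}
The constants in these two inequalities do not depend on $N$. For large $N$ they combine to give
\begin{equation}\label{eq:qsmall}
\|q\|_N\leq Ct\sqrt N\,\|f\|_N\leq Ct\sqrt N\,e^{-N/2}.
\end{equation}

To prove (a), fix $N$. By \eqref{eq:d} and \eqref{eq:qsmall}, $d$ is bounded near the origin and bounded in $H^1(D)$. Trudinger's inequality bounds $e^{2d}$, and hence $v_\zeta$ and $\Psi$, in $L^4$. Therefore $q$ is uniformly bounded, and \eqref{eq:d} bounds $v$ in $C^1$. The definition of $q$ and equation \eqref{eq:planar} express all second derivatives of $v$ through $q$, $v$ and $v_\zeta$. They bound $v$ in $C^2$. Then $\Psi$ and $q$ are bounded in $C^1$, and $v$ is bounded in $C^3$.

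To prove (b), choose $r_1<r_2<1$. By \eqref{eq:qsmall}, $q\to0$ in $L^2(D(0,r_2))$, and uniformly near the origin. Since $f=0$ on this disk, $d\to0$ in $H^1(D(0,r_2))$. Trudinger's inequality gives $e^{2v}-1\to0$ in $L^2(D(0,r_2))$. Interior estimates for \eqref{eq:planar} now give (b).

If $t=0$, then \eqref{eq:qsmall} and \eqref{eq:ray} give $v=0$. As above, a fixed point of the derivative of $T(b,0,\cdot)$ at zero satisfies
\[
v_{\zeta\bz}=-2av,\qquad v_{\zeta\zeta}-2b_\zeta v_\zeta=Q_N(-2\sigma v_\zeta)=:q,\qquad v(0)=v_\zeta(0)=0.
\]
Gronwall's inequality for $(v,\nabla v)$ along rays gives \eqref{eq:ray} with $t=0$. Hence \eqref{eq:hardy} and \eqref{eq:qv} hold again, and $v=0$ for large $N$. The fixed point is therefore nondegenerate, and its Leray--Schauder index is $\pm1$ \cite{Deimling}.
\end{proof}

\subsection{Errors in the positive set}
We now correct an error of arbitrary size, provided that it lies in a disk in $P$ that leaves $L$.

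\begin{proposition}\label{prop:move}
Let $L\subset X$ be compact, and let $B\Subset P$ be a simply connected domain with $B\not\subset L$. Given $u\in C^\infty(X)$, $\gamma\in C_c^\infty(B)$ and $\varepsilon>0$, there is $u'\in C^\infty(X)$ such that
\[
\cN(u')=\cN(u)+\gamma\ \text{ on }F\cup L,\qquad|u'-u|<\varepsilon\ \text{ on }L\setminus B.
\]
\end{proposition}
\begin{proof}
Choose $p\in B\setminus L$ and a conformal map $\xi:B\to\D$ with $\xi(p)=0$. Take $r_0<1$ such that $|\xi|<r_0$ on $\supp\gamma$. The coordinate $\zeta=r_0/\xi$ identifies $B\setminus\{p\}$ with $\{|\zeta|>r_0\}$, and $|\zeta|>1$ on $\supp\gamma$. Put $J=\frac14|dz/d\zeta|^2$, so that $v_{\zeta\bz}=J\Delta v$.

Fix $r_1\in(r_0,1)$ and $\chi\in C_c^\infty(B)$ with $\chi=1$ where $|\zeta|\geq r_1$. Let $O$ be the set in Lemma~\ref{lem:small}. Choose $\theta\in C_c^\infty((B\cap O)\setminus\{p\})$ equal to one near $L\cap\supp\chi$. Put $\Gamma=\supp\theta$ and $f=\theta J\gamma$, and choose $R>1$ with $\Gamma\subset\{|\zeta|<R\}$. Let $\Phi$ be the map of Lemma~\ref{lem:small} for $L'=\Gamma$.

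Let $Y$ be the Banach space of real $C^{1,1/2}$ functions supported in $\Gamma$. For $g\in Y$ with $\|g\|_Y\leq\delta$, where $\delta$ is small, set
\[
b_g=\theta\bigl(\tfrac12\log(JK)+u+\Phi(g)\bigr)-(1-\theta)\log(1+|\zeta|^2).
\]
These functions form a family to which Lemma~\ref{lem:planar} applies. The error caused by cutting off $v$ is
\[
E(g,v)=\theta J^{-1}\Bigl[(\chi v)_{\zeta\bz}-\chi v_{\zeta\bz}+e^{2b_g}\bigl(e^{2\chi v}-1-\chi(e^{2v}-1)\bigr)\Bigr].
\]
This expression is of first order in $v$ and vanishes where $|\zeta|>r_1$. Thus $E$ maps bounded sets into bounded subsets of $C^2$, which are relatively compact in $Y$. Moreover, $\|E(g,v)\|_Y$ is small when $v$ is small in $C^3(\{|\zeta|\leq r_1\})$.

Consider the compact homotopy
\[
H_t(g,v)=\bigl(-tE(g,v),\,T(b_g,t,v)\bigr),\qquad0\leq t\leq1,
\]
on $\{\|g\|_Y\leq\delta\}\times\{\|v\|_{C^3(\overline D)}\leq\Lambda\}$. By Lemma~\ref{lem:planar}(b), we can choose $N$ so that every fixed point has $\|g\|_Y<\delta$. By part (a), we can then choose $\Lambda$ so that every fixed point has $\|v\|_{C^3}<\Lambda$. The range of $H_0$ lies in $\{g=0\}$. The reduction property of the degree \cite{Deimling} and part (c) show that $I-H_0$ has degree $\pm1$. Hence $H_1$ has a fixed point $(g,v)$. Applying interior regularity alternately to \eqref{eq:planar} and \eqref{eq:response} shows that $g$ is smooth and that $v$ is smooth in $D$.

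Put $u'=u+\Phi(g)+\theta\chi v$. Near $L\cap\supp\chi$ we have $\theta=1$ and $e^{2b_g}=JKe^{2(u+\Phi(g))}$. On $L\cap\supp\chi$, \eqref{eq:response2} and \eqref{eq:planar} therefore give
\begin{align*}
\cN(u')&=\cN(u)+g+J^{-1}\bigl[(\chi v)_{\zeta\bz}+e^{2b_g}(e^{2\chi v}-1)\bigr]\\
&=\cN(u)+g+J^{-1}\chi f+E(g,v)=\cN(u)+\gamma.
\end{align*}
Near the remaining points of $F\cup L$, the functions $\chi$, $\gamma$ and $g=-E(g,v)$ vanish, so the identity holds there too. Finally, $|u'-u|=|\Phi(g)|\leq C\delta$ on $L\setminus B$, and $\delta$ can be taken as small as we wish.
\end{proof}

\subsection{Proof of the criterion for sign-changing curvature}
\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Assume the entropy condition. Given a compact set $L$, adjoin to it the relatively compact components of $P\setminus L$ and take the closure. By (A) the result is compact, and its complement in $P$ has no relatively compact component. We may therefore choose compact sets $L_j$ with this property such that $L_0=\varnothing$, $L_j\subset\operatorname{int}L_{j+1}$ and $\bigcup L_j=X$. We construct $u_j\in C^\infty(X)$ with
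\[
\cN(u_j)=0\ \text{ on }F\cup L_j,\qquad|u_{j+1}-u_j|<2^{-j}\ \text{ on }L_j.
\]
Proposition~\ref{prop:boundary} provides $u_0$.

Suppose that $u_j$ is given. Choose $\psi\in C_c^\infty(X)$ equal to one on $L_{j+1}$. Since $\psi\cN(u_j)$ vanishes on $F\cup L_j$, we can write
\[
\psi\cN(u_j)=g+\gamma,
\]
where $\gamma\in C_c^\infty(P\setminus L_j)$, and $g$ is smooth, supported in $\supp\psi$, and uniformly as small as we wish. Apply Lemma~\ref{lem:small} with $u=u_j$, $L=L_{j+1}$ and $L'=\supp\psi$. The function $\tilde u=u_j+\Phi(-g)$ satisfies $\cN(\tilde u)=\gamma$ on $F\cup L_{j+1}$. We choose $g$ so small that $|\tilde u-u_j|<2^{-j-1}$ on $L_j$.

Every point of $\supp\gamma$ can be joined to a point outside $L_{j+1}$ by a simple arc in $P\setminus L_j$. A thin neighborhood of the arc is a simply connected domain $B\Subset P\setminus L_j$ with $B\not\subset L_{j+1}$. A partition of unity splits $\gamma$ into finitely many smooth functions $\gamma_i$, each compactly supported in such a domain. Apply Proposition~\ref{prop:move} with $L=L_{j+1}$ successively to the functions $-\gamma_i$, keeping the total change on $L_j$ below $2^{-j-1}$. The result is $u_{j+1}$.

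The sequence $(u_j)$ converges locally uniformly on $X$. Its limit solves \eqref{eq:main} in the sense of distributions and is therefore smooth.
\end{proof}

\section{Explicit criteria and critical examples}\label{sec:explicit}
\subsection{The disk}
The following test has the form of Kraus's theorem \cite{Kraus}, but $|K|$ need not be the modulus of a holomorphic function. The auxiliary potential in the proof is the one used by Luecking \cite{Luecking}.

\begin{corollary}\label{cor:disk}
Let $K<0$ be smooth on $\D$. Suppose that $K(w)/K(z)$ is bounded above and below for $|w-z|\leq(1-|z|)/2$. Then $K$ is a conformal curvature if and only if there is a zero-free holomorphic function $f$ with
\[
\int_\D(1-|z|^2)|K||f|^2\dd A<\infty.
\]
\end{corollary}
\begin{proof}
If the integral converges, the Green potential $p\geq0$ of $k|f|^2$ is finite. Then $\log|f|-p$ is a subsolution, and Theorem~\ref{thm:neg} applies.

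Conversely, let $u$ be a solution. By \eqref{eq:ahlfors}, $\mu=ke^{2u}\leq C(1-|z|)^{-2}$. Put $\varrho=|z-a|/|1-\bar az|$. The kernel
\[
\Bigl(\log\varrho+\frac{1-\varrho^2}2\Bigr)+\frac{(1-|a|^2)^2|z|^2}{2|1-\bar az|^2}
=\log\varrho+\frac{(1-|a|^2)(1-|az|^2)}{2|1-\bar az|^2}
\]
has Laplacian $2\pi\delta_a$ in $z$. The first bracket is integrable in $a$ for hyperbolic area, with an integral independent of $z$. Hence $u=h+w+O(1)$, where $h$ is harmonic and
\[
w(z)=\frac{|z|^2}{4\pi}\int_\D\frac{(1-|a|^2)^2}{|1-\bar az|^2}\mu(a)\dd A(a).
\]
Choose $f$ with $|f|=e^h$. Then $k|f|^2\leq C\mu e^{-2w}$.

Partition $\{1/2\leq|z|<1\}$ into dyadic Whitney boxes. Let $m_n(\theta)$ be the integral of $\mu$ over the box of generation $n$ that meets the radius to $e^{i\theta}$, and put $s_n=m_1+\dots+m_n$. For $z$ in this box and $a$ in it or in any of its ancestors, $|1-\bar az|\leq C(1-|a|)$. Thus $2w(z)\geq cs_n(\theta)$, and
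\[
\int_{1/2\leq|z|<1}(1-|z|^2)\mu e^{-2w}\dd A
\leq C\int_0^{2\pi}\sum_nm_ne^{-cs_n}\dd\theta
\leq2\pi C\int_0^\infty e^{-cs}\dd s<\infty.\qedhere
\]
\end{proof}

\subsection{The plane}
Let $X=\C$. Suppose that $h$ is harmonic on a component of $\Omega$ and that
\begin{equation}\label{eq:majorant}
\log\bigl(k(1+|z|^2)^4\bigr)\leq2h.
\end{equation}
Then $\log(1+|z|^2)-h$ is a subsolution there. By Theorem~\ref{thm:neg}, the entropy condition holds on that component.

\begin{corollary}\label{cor:plane}
Let $K$ satisfy the hypotheses of Theorem~\ref{thm:mixed} on $\C$ and be positive somewhere. If $K\geq-C\exp(|z|^\lambda)$ with $0<\lambda<1/2$, then $K$ is a conformal curvature. This applies to every real polynomial with zero as a regular value whose positive set is nonempty and has no bounded component.
\end{corollary}
\begin{proof}
The closure of a component of $P$ is an unbounded connected set. Hence each component of $\Omega$ lies in a simply connected proper subdomain of $\C$. The Riemann map onto this domain belongs to $H^\lambda$ for $\lambda<1/2$ \cite{Duren}. Therefore $|z|^\lambda$ has a harmonic majorant there, and \eqref{eq:majorant} can be satisfied. For a polynomial, the part of $P$ outside a disk has finitely many components, which gives the second part of (A).
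\end{proof}

\begin{corollary}[A half-plane test]\label{cor:half}
Let $\psi\geq0$ be nondecreasing, with $\psi(|z|)$ smooth on $\C$. Then $K(z)=-(\Ree z)\,e^{\psi(|z|)}$ is a conformal curvature on $\C$ if and only if
\[
\int_1^\infty\frac{\psi(r)}{r^2}\dd r<\infty.
\]
\end{corollary}
\begin{proof}
Suppose that the integral converges, and put $\psi_1(r)=\psi(r)+5\log(1+r^2)$. Let $h$ be the Poisson integral of $\psi_1(|y|)$ in the right half-plane. The set $\{iy:|y|\geq|z|\}$ has harmonic measure $1/2$ at $z$. Hence $2h(z)\geq\psi_1(|z|)$, which gives \eqref{eq:majorant}. Now apply Theorem~\ref{thm:mixed}.

Conversely, by \eqref{eq:ahlfors} a solution satisfies $u(z)\leq\log2-\frac12\psi(|z|-1)$ for $\Ree z\geq2$. It is subharmonic and bounded above in this half-plane. Its boundary values are therefore integrable against $(1+y^2)^{-1}dy$, and the integral converges.
\end{proof}

The exponent $1/2$ is not allowed in Corollary~\ref{cor:plane}. Indeed, suppose that $P$ is a half-strip around the negative axis and that $K\leq-\exp(|z|^{1/2})$ outside a wider half-strip. The last argument, applied in the variable $\sqrt z$, excludes a solution.

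\subsection{A bounded positive component}
\begin{proposition}
The function $K=1-|z|^4$ satisfies the entropy condition on $\Omega=\{|z|>1\}$, but it is not a conformal curvature on $\C$. Thus condition \textup{(A)} cannot be omitted from Theorem~\ref{thm:mixed}.
\end{proposition}
\begin{proof}
The function $h=6\log|z|+\log4$ satisfies \eqref{eq:majorant}. For the second assertion we use the classical Pohozaev identity. Suppose that $u$ is an entire solution. By \eqref{eq:ahlfors}, $u\leq-3\log|z|+C$ near infinity. The circular mean of $u$ is convex in $\log r$ for $r>1$, so its slope increases to a limit $-\alpha\leq-3$. Hence $Ke^{2u}$ is integrable, with integral $2\pi\alpha$, and it is $O(|z|^{-2})$.

The logarithmic potential of this function, normalized at the origin, is $O(\log|z|)$. Its difference from $u$ is harmonic and has a one-sided logarithmic bound, so it is constant. Differentiating the potential gives $zu_z\to-\alpha/2$ at infinity. Multiplication of \eqref{eq:main} by $ru_r$ and integration give
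\[
\frac12\int_0^{2\pi}\bigl(r^2u_r^2-u_\theta^2+r^2Ke^{2u}\bigr)\dd\theta
=\int_{D(0,r)}\bigl(K+\tfrac12|z|K_r\bigr)e^{2u}\dd A
\leq\int_{D(0,r)}Ke^{2u}\dd A.
\]
By integrability, the third term on the left tends to zero along some sequence $r\to\infty$. We obtain $\pi\alpha^2\leq2\pi\alpha$, contradicting $\alpha\geq3$.
\end{proof}

\end{document}
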